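\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\seat}{\textsc{Seat-and-Match}\xspace}
\newcommand{\mixnmatch}{\textsc{Mix-and-Match}\xspace}
\newcommand{\match}{\ensuremath{\textsc{Match}_{\Pi}}\xspace}
\newcommand{\sd}{\mathbin{\Delta}}

\title{Seat and Match}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matching markets in which each agent owns a set of vertices, wants as many of them matched as possible, and may withhold some of them to match on its own. Ashlagi, Fischer, Kash, and Procaccia gave a randomized strategyproof $2$-approximation for this problem. They conjectured that with three or more agents no deterministic strategyproof mechanism has a constant approximation ratio.

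We show that the conjecture fails in two-sided markets, where the graph is bipartite with known sides and each agent may own vertices on both. Our mechanism, \seat, places the agents around a table and weights each edge by the cyclic distance between its owners. It is deterministic and strategyproof, and it provides a $2$-approximation for every number of agents, which is optimal. It stays strategyproof when agents can also hide edges and back out of proposed matches. Under this stronger requirement we determine the optimal ratio of randomized mechanisms as well. It is exactly $2$, both in two-sided markets and on arbitrary graphs.
\end{abstract}

\section{Introduction}

A clearinghouse often deals with intermediaries rather than with the clients it is meant to match. Patients enter a kidney exchange through their hospitals, and buyers and sellers enter a listing service through their brokers. An intermediary can keep some of its clients to itself, and will do so if this gets more of them matched.

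Ashlagi, Fischer, Kash, and Procaccia~\cite{AFKP10,AFKP15} asked how much efficiency must be given up to remove this incentive. In their model the clients are the vertices of a graph, each vertex belongs to one of $n$ agents, and an agent's utility is the number of its matched vertices. A mechanism is \emph{strategyproof} (SP) if no agent gains by hiding vertices and afterwards matching them to one another, or to those of its vertices that the mechanism left over.

Their mechanism \mixnmatch divides the agents into two groups at random and forbids all matches between different agents of the same group. It is SP, and in expectation it returns at least half of a maximum matching. The randomness is essential to this construction: with three agents, any fixed division forbids some pair of agents from trading, and that pair may hold the only edge of the graph. Ashlagi et al.\ singled out deterministic mechanisms as the most puzzling gap in their results, and conjectured that none achieves a constant ratio once $n\geq 3$ \cite[Conjecture~5.4]{AFKP10}.

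We settle this question for \emph{two-sided} markets, in which every client belongs to one of two verifiable sides and matches take place between the sides. Examples are buyers and sellers, tenants swapping homes between two cities, and the part of a kidney exchange in which pairs of blood types A--B are matched with pairs of types B--A. The agents themselves are not two-sided. Each may have clients on both sides, and any two agents may be able to trade. The known difficulties are all present in this setting: the lower bounds and counterexamples of~\cite{AFKP10} are built from paths.

\par\medskip
\noindent\textbf{Our results.}
In Section~\ref{sec:det} we introduce \seat. The agents sit around a table in a fixed order. An edge from a first-side client of one agent to a second-side client of the agent $d$ seats further on has weight $n-d$. The mechanism matches as many edges inside agents as it can, then maximizes the total weight, and then uses as \emph{few} edges as possible. Our main result is the following.

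\par\medskip
\noindent\textsc{Theorem~\ref{thm:main}.}
\emph{On two-sided graphs, for any number of agents, \seat is deterministic and SP, runs in polynomial time, and returns an inclusion-maximal matching. In particular it provides a $2$-approximation.}
\medskip

No deterministic SP mechanism has a smaller ratio. To our knowledge, no finite ratio was previously known for such mechanisms on these graphs, even with three agents. Since the matching is inclusion-maximal, two compatible clients are never both turned away. This removes a feature of \mixnmatch that its authors considered hard to defend in practice.

The proof rests on a divisibility argument. The dangerous manipulation is one in which an agent offers a client it does not need, draws a competitor away, and collects the partner that the competitor leaves behind. This corresponds to an alternating path that starts at the agent on one side of the market and returns to it on the other. With cyclic weights the net weight of such a path is a multiple of $n$. If it is not positive, the mechanism declines the path. If it is positive, it exceeds the weight of every single edge, so the mechanism would have served the agent without the additional client.

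The argument covers more manipulations than SP requires. We call a mechanism \emph{robustly strategyproof} (RSP) if an agent cannot gain even when it may also hide edges and discard matches after they are announced. The second possibility is a practical concern, as Ashlagi et al.\ note that hospitals do back out of assigned exchanges. We prove that \seat is RSP (Theorem~\ref{thm:sp}), and that no randomized RSP mechanism has a ratio below $2$ (Theorem~\ref{thm:lb}). So for RSP mechanisms in two-sided markets, randomization is of no help at all.

Theorem~\ref{thm:sp} also applies to arbitrary graphs when each agent is placed entirely on one side. In Section~\ref{sec:rand} this yields a version of \mixnmatch that is RSP, and hence the following.

\par\medskip
\noindent\textsc{Theorem~\ref{thm:rand}.}
\emph{On arbitrary graphs, for any $n\geq 2$, the best approximation ratio of a randomized RSP mechanism is exactly $2$.}

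\par\medskip
\noindent\textbf{Open problems and future work.}
We do not resolve the conjecture of Ashlagi et al.\ for arbitrary graphs, and we do not know whether a deterministic ratio independent of $n$ is possible there. Our lower bound of $2$ for randomized mechanisms needs the ability to discard matches. Without it, the best randomized ratio in two-sided markets with $n\geq 3$ lies between $4/3$ (Theorem~\ref{thm:lb}) and $2$, and we leave its value open.

\section{Related Work}

\noindent\textbf{Work on incentives in kidney exchange.}
Roth, S\"onmez, and \"Unver~\cite{RSU} observed that a mechanism returning maximum matchings cannot be SP for hospitals. Ashlagi and Roth~\cite{AR14} study the problem in large random markets.

The work closest to ours is that of Ashlagi et al.~\cite{AFKP10,AFKP15}. Besides \mixnmatch, they give a deterministic SP $2$-approximation for two agents and a matching lower bound. From their proof of strategyproofness we take the idea of comparing the truthful and the manipulated matching along alternating paths, and the observation that such a path spends an even number of edges inside any other agent. They also implement their mechanism by a maximum weight matching.

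For two agents, Caragiannis, Filos-Ratsikas, and Procaccia~\cite{CFP15} give a randomized $3/2$-approximation and a lower bound of $5/4$. Their mechanism already combines edge weights with tie-breaking by cardinality. The ingredient that is new here is the choice of weights modulo $n$, which lets every pair of agents trade.

Esfandiari and Kortsarz~\cite{EK15} give a deterministic $2$-approximation for any number of agents that is only approximately SP, in that an agent may gain up to $2\lceil\log_2 n\rceil$ vertices. Blom, Smeulders, and Spieksma~\cite{BSS24} study agents that can reject proposed exchanges. RSP combines rejection with hiding. Gourv\`es, Monnot, and Pascual~\cite{GMP12} consider bipartite matching among organizations that own vertices on both sides, with individual rationality as the constraint.

\par\medskip
\noindent\textbf{Work on approximate mechanism design without money.}
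The program of trading efficiency for strategyproofness in the absence of payments was formulated by Procaccia and Tennenholtz~\cite{PT09}. Dughmi and Ghosh~\cite{DG10} apply it to bipartite assignment, where each agent is a single vertex. Cembrano, Klimm, Knaack, and Merino~\cite{CKKM26} study matching problems in which agents own and may hide edges. In both settings a selected edge benefits one agent. In ours it may benefit two, and agents have a second round in which to match on their own.

\section{Preliminaries}

Let $N=\{1,\ldots,n\}$ with $n\geq 2$ be the set of agents. An instance is a graph $G=(V,E)$ whose vertex set is partitioned into sets $V_1,\ldots,V_n$. We write $o(v)=i$ if $v\in V_i$. An edge is \emph{internal} if its endpoints have the same owner and \emph{external} otherwise. For a matching $M$, let $M_{ii}$ be the set of its edges inside $V_i$, and let $u_i(M)$ be the number of vertices of $V_i$ that it covers.

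A \emph{mechanism} $f$ maps each graph to a matching, or to a distribution over matchings if it is randomized. We write $u_i(f(G))$ for the expected utility of agent $i$. The mechanism provides an \emph{$\alpha$-approximation} if $\mathbb{E}|f(G)|\geq\nu(G)/\alpha$ for all $G$, where $\nu(G)$ is the size of a maximum matching.

A \emph{manipulation} by agent $i$ has three steps.
\begin{enumerate}
\item The agent hides some vertices of $V_i$ and some edges incident to $V_i$. The mechanism sees the remaining graph $G'$ and returns a matching $M'$.
\item The agent discards a set $D\subseteq M'$ of edges incident to $V_i$.
\item The agent adds a set $R$ of edges of $G[V_i]$ such that $(M'\setminus D)\cup R$ is a matching.
\end{enumerate}
The sets $D$ and $R$ may depend on $M'$. A mechanism is \emph{RSP} if no manipulation gives agent $i$ expected utility above $u_i(f(G))$, for any $G$ and $i$. It is \emph{SP} if this holds for manipulations in which only vertices are hidden and $D=\emptyset$. The latter is the definition of~\cite{AFKP10}, and RSP implies SP.

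A \emph{side assignment} is a partition $V=P\cup Q$. The side of a vertex is known to the mechanism whenever the vertex is reported, and no agent can change it. A graph with a side assignment is \emph{two-sided} if every edge joins $P$ to $Q$.

We will work with a weaker condition. A side assignment is \emph{admissible} if for each agent $i$, either every edge of $G[V_i]$ joins $P$ to $Q$, or all of $V_i$ lies on one side. Both properties survive the hiding of vertices and edges. We use admissibility only through the following consequence:
\begin{equation}\label{eq:adm}
\text{a path of even length inside one set $V_i$ starts and ends on the same side.}
\end{equation}
A matching is \emph{feasible} if each of its external edges joins $P$ to $Q$. In a two-sided graph all matchings are feasible.

\section{Lower bounds}

All instances in this section are paths $v_1v_2\cdots v_t$ or induced subgraphs of such paths. They are two-sided, with the odd-numbered vertices in $P$. Agents that are not mentioned own no vertices. The first part of the theorem is due to Ashlagi et al.~\cite[Theorem~4.1]{AFKP10}, based on an example from~\cite{RSU}. We include its proof to show that it applies to two-sided graphs.

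\begin{theorem}\label{thm:lb}
Consider a mechanism that provides an $\alpha$-approximation on two-sided graphs.
\begin{enumerate}
\item If it is deterministic and SP, then $\alpha\geq 2$.
\item If it is randomized and SP, and $n\geq 3$, then $\alpha\geq 4/3$.
\item If it is randomized and RSP, then $\alpha\geq 2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that the reported graph is a path on four vertices, possibly together with an isolated vertex. Only one matching has size two. The mechanism $f$ must return it with probability at least $\beta=2/\alpha-1$, and then all four vertices are covered.

For the first part, let $G$ be the path on seven vertices with owners $1,2,2,1,1,1,2$. If $\alpha<2$ then $\beta>0$, so a deterministic mechanism covers the four-vertex path. Agent $1$ then obtains utility $4$ by hiding $v_5$ and $v_6$, and agent $2$ obtains utility $3$ by hiding $v_2$ and $v_3$. By SP all seven vertices are covered in $G$, which is impossible.

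For the second part, let the owners be $1,2,2,3,1,1,2$. By hiding $v_5$ and $v_6$, agent $1$ obtains expected utility at least $2+\beta$. So does agent $2$ by hiding $v_2$ and $v_3$. No matching covers all six vertices of these two agents, because it would leave $v_4$ uncovered and hence match $v_1,v_2,v_3$ among themselves. Thus $4+2\beta\leq 5$, that is, $\alpha\geq 4/3$.

For the third part, let $G$ be the path on five vertices with owners $1,2,2,1,1$. Agent $2$ can hide both of its vertices and match them, so $u_2(f(G))\geq 2$. At most four vertices can be covered, so $u_1(f(G))\leq 2$. Now let agent $1$ hide $v_5$, discard the edge assigned to $v_4$ if there is one, and match $v_4$ with $v_5$. The vertex $v_1$ remains covered with probability at least $\beta$, so the expected utility is at least $2+\beta$. Hence $\beta\leq 0$, that is, $\alpha\geq 2$.
\end{proof}

\section{Deterministic Mechanisms}\label{sec:det}

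Fix an admissible side assignment. Give every internal edge weight $0$. Give an external edge $e=\{p,q\}$ with $p\in P$ and $q\in Q$ the weight
\[
w(e)=\bigl(o(p)-o(q)\bigr)\bmod n\ \in\ \{1,\ldots,n-1\}.
\]
If the agents sit around a table in the order $1,\ldots,n$, and the owner of $q$ sits $d$ seats after the owner of $p$, then $w(e)=n-d$.

\par\medskip
\noindent\seat
\begin{enumerate}
\item Among all feasible matchings, keep those with the largest number of internal edges.
\item Among these, keep those with the largest weight.
\item Among these, return one with the smallest number of external edges.
\end{enumerate}

We call any matching that the mechanism may return \emph{optimal}. Remaining ties can be broken arbitrarily. By the first step, if $M$ is optimal then $M_{kk}$ is a maximum matching of $G[V_k]$ for every agent $k$.

The third step may look wasteful, so let us see what it does. Consider the path on ten vertices with owners $2,3,1,2,2,2,2,1,3,2$, which Ashlagi et al.\ use to show that a natural mechanism for three agents is not SP. Put the odd-numbered vertices in $P$. The weights of the nine edges are then
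\[
2,\ 1,\ 2,\ 0,\ 0,\ 0,\ 1,\ 2,\ 1 .
\]
The optimal matching is $\{v_1v_2,\ v_4v_5,\ v_6v_7,\ v_8v_9\}$, and agent $2$ has utility $5$. Suppose this agent hides $v_5$ and $v_6$. The mechanism now selects $v_1v_2$ and $v_3v_4$, and faces a tie in weight between $\{v_8v_9\}$ and $\{v_7v_8,\ v_9v_{10}\}$. The larger set would give agent $2$ utility $6$ after it matches its hidden vertices. The third step selects the smaller set, and the agent ends with utility $4$.

We now show that no manipulation ever succeeds. In fact an agent cannot gain on either side of the market, even at the cost of a loss on the other.

\begin{theorem}\label{thm:sp}
Let the side assignment be admissible for $G$, and let $M$ be optimal in $G$. Consider a manipulation by agent $i$ in which $M'$ is optimal in the reported graph $G'$, and let $L=(M'\setminus D)\cup R$ be its outcome. Then $M$ covers at least as many vertices of $V_i\cap P$ as $L$ does, and the same holds for $V_i\cap Q$. In particular, \seat is RSP for any number of agents.
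\end{theorem}
\begin{proof}
Exchanging $P$ with $Q$ and replacing each agent label $k$ by $-k$ modulo $n$ leaves all weights unchanged. It therefore suffices to consider $V_i\cap P$. Assume for contradiction that $L$ covers more of this set than $M$ does.

The components of $M\sd L$ are alternating paths and cycles, and only the ends of the paths are covered by one matching but not the other. Hence some component is a path $v_0v_1\cdots v_m$ with the following two properties:
\begin{itemize}
\item $v_0\in V_i\cap P$, and $v_0$ is covered by $L$ but not by $M$;
\item $v_m$ is not a vertex of $V_i\cap P$ that is covered by $M$ but not by $L$.
\end{itemize}
The edge $e_j=v_{j-1}v_j$ belongs to $L$ for odd $j$ and to $M$ for even $j$. Define
\[
s_j=\sum_{h=1}^{j}(-1)^{h-1}w(e_h),
\qquad
\kappa_j=\sum_{\substack{1\leq h\leq j\\ e_h\text{ internal}}}(-1)^{h-1}.
\]
If $j$ is even or $j=m$, then switching $M$ along $v_0\cdots v_j$ yields a feasible matching of $G$. This changes the number of internal edges by $\kappa_j$ and the weight by $s_j$. Since $M$ is optimal,
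\begin{equation}\label{eq:truth}
\text{if $j$ is even or $j=m$, then either $\kappa_j<0$, or $\kappa_j=0$ and $s_j\leq 0$.}
\end{equation}

Call an index $j$ \emph{tight} if $j$ is even, $v_j\in V_i\cap P$, and $\kappa_j=s_j=0$. The index $0$ is tight. Let $a$ be the largest tight index. The second property of the path gives $a<m$.

\par\smallskip
\emph{The edge $e_{a+1}$ is external.} Suppose not, and let $v_a\cdots v_c$ be the longest subpath that starts at $v_a$ and uses only internal edges. If $c$ is even, then $\kappa_c=s_c=0$, and $v_c\in V_i\cap P$ by~\eqref{eq:adm}. So $c>a$ is tight, a contradiction. If $c$ is odd, then $\kappa_c=1$. In this case either $c=m$, or $e_{c+1}$ is external and $\kappa_{c+1}=1$. Both contradict~\eqref{eq:truth}.

\par\smallskip
\emph{The next stretch of the path.} Let $b$ be the smallest index greater than $a$ with $v_b\in V_i$, and let $b=m$ if there is none. We call $v_a\cdots v_b$ the \emph{stretch}. It contains no edge of $G[V_i]$, so all of its $L$-edges belong to $M'$. If $v_b\in V_i$, then $b\geq a+2$ and $e_b$ is external.

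A \emph{run} is a maximal nonempty sequence of consecutive internal edges of the stretch. A run lies in some $V_k$ with $k\neq i$, and it is a component of $M_{kk}\sd L_{kk}$. The manipulation does not affect $G[V_k]$, and $L_{kk}=M'_{kk}$. So both $M_{kk}$ and $L_{kk}$ are maximum matchings of $G[V_k]$. A run of odd length would be an augmenting path for one of them, and therefore every run has even length.

Call an index $j$ with $a\leq j\leq b$ a \emph{stop} if $v_j$ is not an interior vertex of a run. We claim that every stop $j$ satisfies
\begin{equation}\label{eq:stop}
\kappa_j=0,\qquad v_j\in P\iff j\text{ is even},\qquad s_j\equiv i-o(v_j)\pmod n .
\end{equation}
This holds for $j=a$, and consecutive stops are joined by a run or by an external edge. Traversing a run changes neither $\kappa_j$, $s_j$, the owner, nor the parity of $j$, and by~\eqref{eq:adm} it does not change the side. An external edge $e_{j+1}$ changes both the side and the parity. If $j$ is even, it leads from $P$ to $Q$ and its weight is added. If $j$ is odd, it leads from $Q$ to $P$ and its weight is subtracted. In both cases $s_{j+1}-s_j\equiv o(v_j)-o(v_{j+1})\pmod n$. This proves~\eqref{eq:stop}. Note that $b$ is a stop, and that $b-1$ is a stop if $v_b\in V_i$.

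\par\smallskip
\emph{The optimality of $M'$.} Let $j$ be an odd stop, and switch $M'$ along $v_a\cdots v_j$. This subpath starts and ends with edges of $M'$. Its $M$-edges have no endpoint in $V_i$, so they are present in $G'$. The result is thus a feasible matching of $G'$. Compared to $M'$ it has equally many internal edges, one external edge fewer, and weight smaller by $s_j-s_a=s_j$. If $s_j\leq 0$, the mechanism would prefer it to $M'$ by its second or third step. Hence
\begin{equation}\label{eq:lie}
s_j>0\quad\text{for every odd stop $j$.}
\end{equation}

We distinguish three cases.

\par\smallskip
\noindent\emph{Case 1: $v_b\in V_i$ and $b$ is odd.} By~\eqref{eq:stop} and~\eqref{eq:lie}, $s_b$ is a positive multiple of $n$. Therefore
\[
s_{b-1}=s_b-w(e_b)\geq n-(n-1)>0 .
\]
Since $b-1$ is even and $\kappa_{b-1}=0$, this contradicts~\eqref{eq:truth}.

\par\smallskip
\noindent\emph{Case 2: $v_b\in V_i$ and $b$ is even.} By~\eqref{eq:lie} we have $s_{b-1}>0$, so $s_b=s_{b-1}-w(e_b)>-n$. By~\eqref{eq:stop}, $s_b$ is a multiple of $n$, $\kappa_b=0$, and $v_b\in P$. By~\eqref{eq:truth}, $s_b\leq 0$. Hence $s_b=0$ and $b$ is tight, contradicting the choice of $a$.

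\par\smallskip
\noindent\emph{Case 3: $v_b\notin V_i$.} Then $b=m$. By~\eqref{eq:stop}, $\kappa_m=0$ and $s_m$ is not a multiple of $n$, so~\eqref{eq:truth} gives $s_m<0$. By~\eqref{eq:lie}, $m$ is even. Thus $v_m$ lies in $P$ and is not covered by $L$.

Suppose first that $v_m$ is not covered by $M'$ either. Switching $M'$ along the stretch then yields a feasible matching of $G'$ with equally many internal edges and with weight larger by $-s_m>0$. This contradicts the optimality of $M'$.

Otherwise $M'$ covers $v_m$ by a discarded edge $e=\{v_m,q\}$. Here $q\in V_i$, so $e$ is external and $q\in Q$. The only vertex of $V_i$ on the stretch is $v_a\in P$, so $q$ is not on the stretch. Switch $M'$ along $v_a\cdots v_mq$. As in the proof of~\eqref{eq:lie}, this yields a feasible matching of $G'$ with equally many internal edges and one external edge fewer, and it follows that $s_m+w(e)>0$. Moreover,
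\[
s_m+w(e)\equiv\bigl(i-o(v_m)\bigr)+\bigl(o(v_m)-i\bigr)\equiv 0\pmod n .
\]
Hence $s_m\geq n-w(e)>0$, contradicting $s_m<0$.
\end{proof}

Taking $G'=G$ and $D=R=\emptyset$ shows that all optimal matchings give each agent the same utility. The way remaining ties are broken is therefore irrelevant to the agents. We next verify that the mechanism is computationally efficient.

\begin{lemma}\label{lem:poly}
An optimal matching can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $K=|V|$, and assume that the graph has an edge. Delete the external edges that do not join $P$ to $Q$. Give each internal edge the value $nK^2$, and each remaining external edge $e$ the value $Kw(e)-1$. A matching with $\kappa$ internal edges, weight $s$, and $x$ external edges has value
\[
nK^2\kappa+Ks-x .
\]
Since $0\leq x<K$ and $0\leq Ks-x<nK^2$, comparing values is the same as comparing the triples $(\kappa,s,-x)$ lexicographically. A matching of maximum value can be found in polynomial time~\cite{Edmonds65}.
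\end{proof}

Our main result now follows.

\begin{theorem}\label{thm:main}
On two-sided graphs, for any number of agents, \seat is deterministic and RSP (hence SP), runs in polynomial time, and returns an inclusion-maximal matching. In particular it provides a $2$-approximation.
\end{theorem}
\begin{proof}
The side assignment of a two-sided graph is admissible, so Theorem~\ref{thm:sp} and Lemma~\ref{lem:poly} apply. Let $M$ be optimal, and suppose that some edge has both endpoints uncovered. All matchings are feasible, so we may add it to $M$. If it is internal, this increases the number of internal edges. If it is external, this increases the weight. Both are impossible, so $M$ is inclusion-maximal. The $2|M|$ covered vertices therefore meet every edge of a maximum matching, and $\nu(G)\leq 2|M|$.
\end{proof}

By Theorem~\ref{thm:lb}, this ratio is optimal for every $n\geq 2$, both among deterministic SP mechanisms and among randomized RSP mechanisms.

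\section{Randomized mechanisms}\label{sec:rand}

An arbitrary graph comes without sides, but a bipartition $\Pi=(\Pi_1,\Pi_2)$ of the agents supplies them. Put the vertices of agents in $\Pi_1$ in $P$ and all other vertices in $Q$. This assignment is admissible for every graph. Renumber the agents so that those in $\Pi_2$ come first, and let $\seat_\Pi$ denote the resulting mechanism.

Call a matching $M$ \emph{$\Pi$-valid} if it is feasible for these sides and $M_{kk}$ is a maximum matching of $G[V_k]$ for every $k$. Let $\mu_\Pi(G)$ be the largest size of a $\Pi$-valid matching. The mechanism \match of Ashlagi et al.\ returns a $\Pi$-valid matching of this size, and \mixnmatch runs it on a random bipartition. Their approximation guarantee \cite[Theorem~6.1]{AFKP10} can be stated as follows. If each agent joins $\Pi_1$ or $\Pi_2$ independently and uniformly at random, then
\begin{equation}\label{eq:mix}
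\mathbb{E}\,\mu_\Pi(G)\geq\nu(G)/2\quad\text{for every graph $G$.}
\end{equation}
The next lemma shows that $\seat_\Pi$ differs from \match at most in its choice among the largest $\Pi$-valid matchings.

\begin{lemma}\label{lem:same}
$\seat_\Pi$ returns a $\Pi$-valid matching of size $\mu_\Pi(G)$.
\end{lemma}
\begin{proof}
The returned matching $M$ is $\Pi$-valid. Suppose that some $\Pi$-valid matching $M^*$ is larger. Then $M\sd M^*$ contains a component that is an augmenting path for $M$. Both matchings are maximum inside every $V_k$. As in the proof of Theorem~\ref{thm:sp}, each maximal sequence of consecutive internal edges on the path therefore has even length. Consequently the external edges of the path alternate between $M^*$ and $M$, beginning and ending with $M^*$. One end $p$ of the path lies in $P$ and the other end $q$ lies in $Q$.

Switching $M$ along the path preserves feasibility and the number of internal edges. Because the agents of $\Pi_2$ come first, an external edge between $p'\in P$ and $q'\in Q$ has weight exactly $o(p')-o(q')$, with no reduction modulo $n$. The change in weight thus telescopes to $o(p)-o(q)>0$. This contradicts the optimality of $M$.
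\end{proof}

\begin{theorem}\label{thm:rand}
On arbitrary graphs, for any $n\geq 2$, the best approximation ratio of a randomized RSP mechanism is exactly $2$.
\end{theorem}
\begin{proof}
Choose $\Pi$ uniformly at random, independently of the reports, and run $\seat_\Pi$. By Theorem~\ref{thm:sp} this is RSP for every realization of $\Pi$. By Lemma~\ref{lem:same} and~\eqref{eq:mix} it provides a $2$-approximation. The lower bound is the third part of Theorem~\ref{thm:lb}.
\end{proof}

\section*{Discussion}

Ashlagi et al.\ traced the manipulability of natural mechanisms to odd cycles among the agents, and removed those cycles by forbidding trades. Our results show that such cycles are harmless when the clients are two-sided. What the proof needs is a consistent orientation of each external edge, so that weights telescope along alternating paths. A bipartition of the agents provides such an orientation at the cost of forbidding trades, whereas the sides of a market provide one for free.

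It matters that the sides are attributes of the clients. We do not claim that they can be read off the reported graph, since an agent might then reverse them by hiding vertices. A full kidney exchange pool is also not two-sided, because, for instance, two pairs with the same blood types may be compatible. Theorem~\ref{thm:main} applies to its two-sided parts when these are cleared separately.

Because Theorem~\ref{thm:sp} treats the two sides separately, it does not depend on agents valuing all clients equally. The mechanism remains RSP for any utility that is nondecreasing in the numbers of clients matched on each side. This includes a broker who earns different fees from buyers and sellers, and a hospital that counts only one side. Finally, the seating favors trade between neighbors. A clearinghouse that wants to treat agents symmetrically can draw the seating by lot, and all guarantees of Theorem~\ref{thm:main} hold for every outcome of the draw.

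\end{document}
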